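# Prophet Secretary Matching in Large Markets: a tight ratio for edge arrival and beyond $1-1/e$ for vertex arrival

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted matching in general graphs when edge weights are independent with known distributions and the input arrives in uniformly random order. The benchmark is the expected maximum weight matching. We focus on *large markets*, in which every single edge is unlikely to belong to the optimum. For edge arrival we determine the optimal competitive ratio in large markets. It is the solution $\Gamma\approx0.613$ of
$$\int_0^1\frac{\Gamma\,d\theta}{\big(1-\Gamma(1-\theta+\theta\ln\theta)\big)^2}=1 .$$
With exponent $1$ in place of $2$, this is Kertz's equation for the constant $0.745$ of the i.i.d. prophet inequality. Our impossibility result uses bipartite graphs, and it also bounds the ratio of the unrestricted problem. For general vertex arrival we give a $0.633$-competitive algorithm in large markets, which exceeds $1-1/e$. Both ratios are out of reach for contention resolution schemes, which are limited to $0.5$ and $0.568$ in these models.

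## 1 Introduction

A matching platform has to commit to some matches before it sees the others. When it has statistical information about the future, its performance is measured by a *prophet inequality*. This compares the expected weight of the online matching with that of the best matching in hindsight.

Ezra, Feldman, Gravin and Tang [7] studied this problem in general graphs under adversarial order, in two models. Under *edge arrival*, weights are revealed one edge at a time. Under *vertex arrival*, each vertex reveals its edges to the earlier vertices. They asked what can be achieved in both models when the order is uniformly random, a setting known as *prophet secretary* [6]. In particular, they asked whether the ratio $1-1/e$ for one-sided arrivals [5] extends to two-sided vertex arrival.

Progress on these questions has come from *random-order contention resolution schemes* (RCRS), which round a fractional matching while keeping a fixed fraction of every edge. The limits of this method are known. No RCRS is better than $1/2$ for edge arrival [17], or better than $(1+e^{-2})/2\approx0.568$ for vertex arrival [16]. Both barriers hold when all edge values are tiny. However, they are barriers against a linear program, and they do not tell us what is possible against the prophet.

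**Large markets.** We call an instance *$\varepsilon$-large* if every edge belongs to the maximum weight matching with probability at most $\varepsilon$, and we consider $\varepsilon\to0$. This includes the vanishing-probabilities regime of Ma, MacRury and Nuti [15]. It also includes dense instances, such as complete graphs with i.i.d. continuous weights. No symmetry is assumed of the graph or of the distributions.

| Random order | Edge arrival | Vertex arrival |
|---|---|---|
| Previous guarantee, all instances | $0.474$ [17] | $0.535$; bipartite $0.567$ [16] |
| Previous guarantee, vanishing probabilities | $1/2$ [15] | $0.567$ [16] |
| Limit of any RCRS | $1/2$ [17] | $0.568$ [16] |
| Guarantee in large markets | $\mathbf{\Gamma\approx0.613}$ | $\mathbf{0.633}$ |
| Limit of any algorithm | $\mathbf{\Gamma\approx0.613}$ | open |

*Table 1: Competitive ratios for prophet secretary matching. New results are in bold.*

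### 1.1 Our Results

Let $I(\theta)=1-\theta+\theta\ln\theta$ for $\theta\in[0,1]$. This function is convex and decreases from $1$ to $0$. Let $\Gamma\in(0,1)$ be the unique solution of
$$\int_0^1\frac{\Gamma\,d\theta}{(1-\Gamma I(\theta))^2}=1. \tag{1}$$
Numerically $\Gamma\approx0.6127$. Our proofs only use $0.61<\Gamma<0.62$, which is verified in Appendix A.

**Matching with edge arrival.** There is a $(\Gamma-o(1))$-competitive algorithm for large markets on general graphs (Theorem 3.1). No algorithm does better than $\Gamma$, even in large bipartite markets (Theorem 5.1). Thus $\Gamma$ is the exact ratio in large markets. It is also an upper bound for the unrestricted problem, and for the more general 2-bounded auctions, where the previous prophet secretary bound was about $0.671$ [19].

**Matching with vertex arrival.** There is a $(0.633-o(1))$-competitive algorithm for large markets on general graphs (Theorem 4.1). Since $1-1/e<0.6322$, this answers the question of [7] affirmatively for large markets.

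Both algorithms need the large-market assumption. We do not prove these guarantees for arbitrary instances, and we do not claim that $0.633$ is optimal.

### 1.2 Our Techniques

The prophet cannot match a vertex by an edge that did not realize. We use this to show that only a limited mass of the edges at a vertex can be nearly certain choices of the prophet. Our algorithms give each edge a *score*, roughly the probability that the prophet takes it given its weight. They then accept every edge with probability proportional to its score, *as late as possible*. Edges with low scores are plentiful and can wait, which keeps vertices free for the others.

Under this rule, the capacity used at a vertex by time $t$ is a sum of convex functions of the scores. Hence one distribution of scores is the worst case at all times and all vertices, and it leads to (1).

For the upper bound we need a graph in which every vertex faces this worst case while the prophet suffers no further contention. We use layers of rapidly decreasing size and increasing weight. An edge needs both endpoints to be free, yet only its upper endpoint is a scarce resource. The main difficulty is that an algorithm may treat different layers differently. We bound all such algorithms with an explicit potential that telescopes over the layers.

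### 1.3 Related Work

For a single item with i.i.d. values the optimal ratio is $0.745$ [11, 13, 3]. Liu et al. [14] extended this to non-identical "small" values in random order, and our result is the analogue for graphs. Without smallness, the single-item ratio is at most $0.7235$ [10]. The first RCRS for general vertex arrival that beats $1/2$ is due to Fu et al. [8].

Several ingredients come from earlier work:

- The vertex constraint behind Lemma 2.1 was used by Gamlath, Kale and Svensson [9] and, in Poisson form, by Huang and Shu [12].
- Attenuating to prescribed marginals is the method of [7].
- Lemma 2.2 is a propagation of chaos argument [20]. Approximate independence for vanishing probabilities is also the basis of [15].
- Lemma 4.3 uses the flow argument behind Border's theorem [2].
- Layers on separated scales appear in the hardness constructions of [18, 4].

For recent progress under adversarial order, see [1, 15].

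### 1.4 Paper Roadmap

Section 2 defines the model and proves two general lemmas. Sections 3 and 4 give the algorithms for edge and vertex arrival. Section 5 proves the upper bound, and Section 6 lists open problems. The numerical checks are in the appendices.

## 2 Model and Preliminaries

Let $G=(V,E)$ be a known simple graph. The weights $w_e\ge0$ are independent, with known distributions and finite means. Let $\mathsf{OPT}$ be a maximum weight matching, with a fixed tie-breaking rule. An algorithm is *$c$-competitive* if its expected weight is at least $c\cdot\mathbf E[w(\mathsf{OPT})]$.

Under edge arrival, each edge is accepted or rejected when it arrives. Under vertex arrival, an arriving vertex is either matched to an earlier unmatched vertex or left waiting. The arriving objects have i.i.d. uniform times in $[0,1]$. This is equivalent to a uniformly random order, because the algorithm can draw and sort the times itself.

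The instance is $\varepsilon$-large if $\Pr[e\in\mathsf{OPT}]\le\varepsilon$ for all $e$.

### 2.1 Reduction: Weights to Scores

Fix a small $\delta>0$ with $1/\delta$ an integer, and assume $\varepsilon\le\delta^3$. In Sections 2–4, $o(1)$ denotes a term that vanishes as $\varepsilon\to0$ with $\delta$ fixed, uniformly over instances. At the end we let $\delta\to0$. Put
$$\eta=1-I(2\delta)+\delta,$$
which tends to $0$ with $\delta$.

Let $\rho_e=\Pr[e\in\mathsf{OPT}\mid w_e]$, and let $\bar\rho_e$ be the least positive multiple of $\delta$ that is at least $\rho_e$. The *score* $r_e$ equals $\bar\rho_e$ with probability $\rho_e/\bar\rho_e$, and is $0$ otherwise. Scores are independent across edges. Since $\mathbf E[r_e\mid w_e]=\rho_e$, we have
$$\sum_e\mathbf E[w_er_e]=\mathbf E[w(\mathsf{OPT})].$$
Our algorithms look at the weights only through the scores. For a competitive ratio of $c$ it therefore suffices to show that
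$$\Pr[e\text{ is accepted}\mid r_e=r]\ge c\,r\qquad\text{for all } e \text{ and } r. \tag{2}$$

**Lemma 2.1.** *For every edge $e$, $\Pr[r_e>0]\le\varepsilon/\delta$. For every vertex $u$, $\sum_{e\ni u}\Pr[r_e>0]\le1/\delta$, and*
$$\sum_{e\ni u}\mathbf E[(r_e-\theta)^+]\le I(\theta)+\eta\qquad\text{for all }\theta\in[0,1]. \tag{3}$$
*Consequently, if $\chi$ is convex on $[0,1]$ with $\chi(0)=0$ and slopes in $[0,1]$, then*
$$\sum_{e\ni u}\mathbf E[\chi(r_e)]\le\int_0^1\chi(r)\frac{dr}{r}+\eta. \tag{4}$$

*Proof.* The first two claims follow from Markov's inequality, since $\mathbf E[r_e]=\Pr[e\in\mathsf{OPT}]$. For $\theta<2\delta$, the left side of (3) is at most $1\le I(\theta)+\eta$.

Now let $\theta\ge2\delta$, and put $\theta'=\theta-\delta$. Let $q_e=\Pr[\rho_e>\theta']$ and $Q=\sum_{e\ni u}q_e$. Then $q_e\le\varepsilon/\delta$ and $Q\le1/\delta$. The optimum can match $u$ by an edge with $\rho_e>\theta'$ only if such an edge exists. Hence
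$$\sum_{e\ni u}\mathbf E[\rho_e;\ \rho_e>\theta']\le1-\prod_{e\ni u}(1-q_e)\le1-e^{-Q}+\sum_{e\ni u}q_e^2\le1-e^{-Q}+\delta.$$
Subtract $\theta'Q$, and use $r_e\le\rho_e+\delta$ and $\max_{Q\ge0}(1-e^{-Q}-\theta'Q)=I(\theta')$. This bounds the left side of (3) by $I(\theta')+\delta$. By convexity, $I(\theta')\le I(\theta)+1-I(\delta)$, which gives (3).

Finally, $\chi$ is a mixture of the functions $(r-\theta)^+$ with total mass at most $1$, and $\int_0^1(r-\theta)^+dr/r=I(\theta)$. This gives (4). ∎

### 2.2 Approximate Independence

A *local process* is a continuous-time Markov chain in which every vertex has a state from a finite set, and the initial states are deterministic. It is specified by a family of events. Event $\gamma$ has a support $C_\gamma\subseteq V$ and occurs at rate $\lambda_\gamma(t)$. When it occurs, it updates the states in $C_\gamma$ by a Markov kernel $K_\gamma(t)$ that depends only on those states.

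Given a distribution $\pi_u(t)$ on states for each vertex $u$, write $\pi_S=\bigotimes_{u\in S}\pi_u$. Write $[\cdot]_S$ for the marginal on $S$. The family $(\pi_u)$ is a *mean-field solution* if it has the correct initial values and
$$\pi_u'=\sum_{\gamma:\,u\in C_\gamma}\lambda_\gamma\,\big[\pi_{C_\gamma}(K_\gamma-\mathrm{Id})\big]_u .$$

**Lemma 2.2.** *Fix $M,\Lambda,k$. Consider a local process on a time interval within $[0,1]$, with a mean-field solution $(\pi_u)$. Suppose that:*

- *every support has size at most $M$;*
- *the events containing any one vertex have total rate at most $\Lambda$;*
- *the events containing any two given vertices have total rate at most $\beta$.*

*Then the joint law at time $t$ of any set $S$ of at most $k$ vertices differs from $\pi_S(t)$ by an amount that tends to $0$ as $\beta\to0$. The convergence is in total variation, and is uniform in $S$, $t$ and the process.*

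*Proof.* Let $\mu_S$ be the true law, and let $D_k(t)=\max_{|S|\le k}\|\mu_S(t)-\pi_S(t)\|_1\le2$. The forward equation is
$$\mu_S'=\sum_{\gamma:\,C_\gamma\cap S\ne\emptyset}\lambda_\gamma\,\big[\mu_{S\cup C_\gamma}(K_\gamma-\mathrm{Id})\big]_S .$$
The products $\pi_S$ satisfy the same equation, except for the events whose support meets $S$ at least twice. Those contribute an error of at most $2k^3\beta$. So for $t\ge t_0$,
$$D_k(t)\le D_k(t_0)+2k^3\beta+2k\Lambda\int_{t_0}^tD_{k+M}.$$
Suppose that $D_k(t_0)\to0$ for every $k$, and let $t-t_0\le1/(4\Lambda M)$. Iterating the inequality $m$ times gives
$$\limsup_{\beta\to0}D_k(t)\le2\,(2M)^{-m}\,\frac{k(k+M)\cdots(k+(m-1)M)}{m!}.$$
The right side tends to $0$ as $m\to\infty$. Starting from $t_0=0$, finitely many such steps cover the whole interval. ∎

## 3 A $\Gamma$-Competitive Algorithm for Edge Arrival

**Theorem 3.1.** *For every $\xi>0$ there is $\varepsilon>0$ such that every $\varepsilon$-large instance admits a $(\Gamma-\xi)$-competitive algorithm under random-order edge arrival.*

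*Proof.* Define a threshold $\theta(t)$ and a profile $a(t)$ by
$$\theta(0)=1,\qquad a(t)=1-\Gamma I(\theta(t)),\qquad -\Gamma\theta'(t)=a(t)^2. \tag{5}$$
Equation (1) says that $\theta(1)=0$. Also $a(t)\ge1-\Gamma>0.38$.

Let $\zeta=6\eta$. For a vertex $u$ and an edge $e=(uv)$, define
$$a_u(t)=1-(1-\zeta)\,\Gamma\sum_{f\ni u}\mathbf E[(r_f-\theta(t))^+],$$
$$\alpha_e(t)=\frac{(1-\zeta)\,a(t)^2}{a_u(t)\,a_v(t)},\qquad \lambda_e(t)=\alpha_e(t)\Pr[r_e>\theta(t)].$$
By (3) we have $a_u(t)\ge a(t)-\eta$, and so $\alpha_e(t)\le1$.

> **Algorithm 1 (edge arrival).** Suppose that $e$ arrives at time $t$.
> 1. If $r_e>\theta(t)$, then $e$ *proposes* with probability $\alpha_e(t)\exp(-\int_0^t\lambda_e)$.
> 2. Accept $e$ if it proposes and both its endpoints are free.

The proposal time of $e$ has density $\lambda_e(t)\exp(-\int_0^t\lambda_e)$. It is therefore distributed as the first point of a Poisson process of rate $\lambda_e$. Later points would have no effect, since after the first one some endpoint of $e$ is matched.

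Hence the algorithm is a local process with states *free* and *matched*, whose events are the edges. By Lemma 2.1, it has $M=2$, $\Lambda=1/\delta$ and $\beta=\varepsilon/\delta$. By (5),
$$a_u'(t)=-(1-\zeta)\,a(t)^2\sum_{e\ni u}\Pr[r_e>\theta(t)]=-\sum_{e=(uv)}\lambda_e(t)\,a_u(t)\,a_v(t).$$
So letting $u$ be free with probability $a_u(t)$ is a mean-field solution. By Lemma 2.2,
$$\Pr[u,v\text{ are free at }t]=a_u(t)\,a_v(t)\,(1+o(1)).$$

The endpoints of $e$ are free at $t$ exactly when $e$ has not yet proposed and they are free in the run without $e$. These two events are independent, and the first has probability $\exp(-\int_0^t\lambda_e)$. Therefore
$$\begin{aligned}\Pr[e\text{ is accepted}\mid r_e=r]&=\int_{\{t:\,\theta(t)<r\}}\alpha_e(t)\Pr[u,v\text{ are free at }t]\,dt\\&=(1-\zeta)(1+o(1))\int_{\{t:\,\theta(t)<r\}}a(t)^2\,dt\\&=(1-\zeta)(1+o(1))\,\Gamma r,\end{aligned}$$
where the last step uses (5). Choose $\delta$ and then $\varepsilon$ small, and apply (2). ∎

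## 4 Beating $1-1/e$ for Vertex Arrival

**Theorem 4.1.** *For every $\xi>0$ there is $\varepsilon>0$ such that every $\varepsilon$-large instance admits a $(0.633-\xi)$-competitive algorithm under random-order vertex arrival.*

We again accept edges as late as possible. The new issue is that an arriving vertex may see several eligible edges and must choose one. Let $c=0.633$, and for $a\in(0,1]$ let
$$\psi_a(r)=\frac{ar}{a+(1-a)r}.$$
This function is concave and increasing in $r\ge0$, and $ar\le\psi_a(r)\le r$ on $[0,1]$. It is the rate at which we will accept an edge of score $r$ when each neighbor is available with probability $a$.

The following lemma provides the availability profile. It is proved in Appendix B.

**Lemma 4.2.** *There is a continuous function $a:[0,1]\to[0,1]$ with the following properties, where $B(t)=\int_t^1a$.*

1. *We have $2B(0)>c$. If $t_0$ is defined by $2B(t_0)=c$, then $a\ge1/20$ on $[t_0,1]$.*
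2. *For all $t$, $\int_t^1a^2\le0.41\,B(t)$.*
3. *For all $t$, $a(t)\le t-m(B(t))$, where $m(B)=\int_0^1\big(c-\frac{2B}{0.41+0.59r}\big)^+dr$.*

For a score $r>0$, define its starting time $\tau(r)$ by
$$2\int_{\tau(r)}^1\psi_{a(t)}(r)\,dt=cr.$$
Since $\psi_a(r)\ge ar$, this time exists and is at least $t_0$. Let $\zeta=\delta+20\eta+2\sqrt\eta$, and define
$$z_t(r)=(1-\zeta)\,\psi_{a(t)}(r)\,\mathbf 1[\tau(r)\le t\le1-\delta],\qquad z_t(0)=0,$$
$$a_u(t)=t-2\sum_{e\ni u}\mathbf E\Big[\int_0^tz_s(r_e)\,ds\Big].$$

We first bound $a_u(t)$ from below. By the Cauchy–Schwarz inequality and property 2,
$$\int_t^1\psi_{a(s)}(r)\,ds\ge\frac{rB(t)^2}{\int_t^1a\,(a+(1-a)r)}\ge\frac{rB(t)}{0.41+0.59r}.$$
It follows that $2\int_0^tz_s(r)\,ds\le\chi(r)$, where
$$\chi(r)=\Big(cr-\frac{2rB(t)}{0.41+0.59r}\Big)^+.$$
This $\chi$ is convex, vanishes at $0$, and has slopes in $[0,c]$. By (4) and properties 1 and 3,
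$$a_u(t)\ge t-m(B(t))-\eta\ge a(t)-\eta\ge\tilde a(t):=(1-20\eta)\,a(t)\qquad\text{for }t\ge t_0. \tag{6}$$

### 4.1 Choosing Among Several Edges

Consider the following experiment for a vertex $v$ and a time $t\ge t_0$. Draw the scores of all edges at $v$, and make each neighbor *available* independently with probability $\tilde a(t)$. An edge is a *candidate* if its score is positive and its other endpoint is available. If more than $\delta^{-2}$ edges at $v$ have a positive score, we declare that there are no candidates.

**Lemma 4.3.** *There is a randomized rule that selects at most one candidate, such that each edge $e\ni v$ is selected with probability exactly $z_t(r)$ given $r_e=r$.*

*Proof.* We must route the probability of the outcomes to the pairs $(e,r)$ with $r>0$. The pair $(e,r)$ has demand $\Pr[r_e=r]\,z_t(r)$, and an outcome can serve it if $e$ is a candidate with score $r$. By the max-flow min-cut theorem, it suffices to check each set $Q$ of pairs. Put $P=\sum_{(e,r)\in Q}\Pr[r_e=r]$ and $a=a(t)$.

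*Supply.* Ignoring the cap of $\delta^{-2}$, some candidate lies in $Q$ with probability at least $1-e^{-\tilde a(t)P}$. Condition on the first such candidate in a fixed order. The expected number of other edges with positive score is then still at most $1/\delta$, so the cap is exceeded with probability at most $\delta$. The supply is therefore at least
$$(1-\delta)(1-20\eta)(1-e^{-aP}).$$

*Demand.* Let $X=\sum_{(e,r)\in Q}r\Pr[r_e=r]$. Then $X\le P$. Also, (3) with $\theta=e^{-P}$ gives $X\le1-e^{-P}+\eta$. Using the first bound for $P\le\sqrt\eta$ and the second otherwise, we get
$$X\le(1+2\sqrt\eta)(1-e^{-P}).$$
The function $g(x)=x/(1-e^{-x})$ is convex with $g(0)=1$. Hence
$$\psi_a\Big(\frac1{g(P)}\Big)=\frac{a}{a\,g(P)+1-a}\le\frac a{g(aP)}=\frac{1-e^{-aP}}P .$$
By concavity of $\psi_a$, the demand is at most
$$(1-\zeta)\,P\,\psi_a(X/P)\le(1-\zeta)(1+2\sqrt\eta)(1-e^{-aP}).$$
By the choice of $\zeta$, this does not exceed the supply. ∎

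### 4.2 Proof of Theorem 4.1

> **Algorithm 2 (vertex arrival).** Suppose that $v$ arrives at time $t$. If $t\notin[t_0,1-\delta]$, leave $v$ waiting. Otherwise:
> 1. Compute the scores of the edges from $v$ to earlier vertices. Draw fresh dummy scores for its other edges.
> 2. Make each waiting neighbor $u$ available independently with probability $\tilde a(t)/a_u(t)$.
> 3. Apply the rule of Lemma 4.3, and accept the selected edge, if any.

Step 2 is well defined by (6).

On $[0,1-\delta]$ the algorithm is a local process with states *absent*, *waiting* and *matched*. An event is a vertex $v$ together with a vector of scores for its edges. Its rate is the probability of that vector divided by $1-t$, and it has an effect only if $v$ is absent. Its support is $v$ and the neighbors joined to $v$ with positive score, or $v$ alone if the cap is exceeded. By Lemma 2.1, we may take
$$M=1+\delta^{-2},\qquad\Lambda=2\delta^{-2},\qquad\beta=3\varepsilon\delta^{-3}.$$

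Suppose the states are independent, and each $u$ is absent with probability $1-t$ and waiting with probability $a_u(t)$. Then every vertex arrives at rate $1$ and faces exactly the experiment of Lemma 4.3. An edge $e$ is accepted at rate $\mathbf E[z_t(r_e)]$ through the arrival of each of its two endpoints. So the probability that $u$ is waiting changes at rate
$$1-2\sum_{e\ni u}\mathbf E[z_t(r_e)]=a_u'(t).$$
Thus these distributions form a mean-field solution.

Apply Lemma 2.2 to the support of each event. Since $z_t(r)\le r$ and positive scores are at least $\delta$,
$$\Pr[e\text{ is accepted}\mid r_e=r]\ge2\int_0^1z_t(r)\,dt-o(1)\ge\big((1-\zeta)c-2\delta-o(1)\big)\,r .$$
Choose $\delta$ and then $\varepsilon$ small, and apply (2). ∎

## 5 A Matching Upper Bound for Edge Arrival

**Theorem 5.1.** *For all $\xi,\varepsilon>0$ there is an $\varepsilon$-large instance on a bipartite graph on which no algorithm is $(\Gamma+\xi)$-competitive under random-order edge arrival.*

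### 5.1 The Instance

For $s\in[0,\infty]$ define
$$A(s)=1-\Gamma I(e^{-s}),\qquad T(s)=\int_s^\infty\frac{\Gamma e^{-x}}{A(x)^2}\,dx,\qquad\omega(s)=\int_s^\infty\frac{2\Gamma e^{-x}}{A(x)^3}\,dx .$$
In terms of (5), $A(s)$ is the profile and $T(s)$ is the remaining time when the threshold equals $e^{-s}$. We have $A(0)=T(0)=1$ and $A'(s)=-\Gamma se^{-s}$. Since $-s\omega'(s)=(A^{-2})'(s)$,
$$1+\int_0^s(\omega(x)-\omega(s))\,dx=\frac1{A(s)^2}<7. \tag{7}$$

Fix $K$, and let $N$ be large. In this section $o(1)$ refers to $N\to\infty$. The vertices form layers $U_0,\dots,U_K$ of sizes $n_i$, where $n_K=N$ and $n_{i-1}=n_i^4$.

Every vertex of $U_i$ is joined to every vertex of $U_{i-1}$, and we call these the edges of layer $i$. Each of them independently draws a *rank* $s$, uniform in $[0,n_{i-1}]$. Its weight is
$$\frac{\omega(s)+N\cdot\mathbf 1[s\le1/N]}{n_i}.$$

The graph is bipartite. The optimum is almost surely unique, so by symmetry it contains a given edge of layer $i$ with probability at most $1/n_{i-1}$. The instance is therefore $\varepsilon$-large for large $N$.

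Let $P=1+\int_0^\infty\omega(s)e^{-s}ds$.

**Lemma 5.2.** $\mathbf E[w(\mathsf{OPT})]\ge KP-o(1)$.

*Proof.* Let each $u\in U_i$ pick its edge to $U_{i-1}$ of smallest rank. This rank has density $(1-s/n_{i-1})^{n_{i-1}-1}$, which tends to $e^{-s}$. So the picked edges of layer $i$ have expected total weight $P-o(1)$. Their total weight is always at most $N+\omega(0)$.

Two picked edges of layer $i$ share an endpoint with probability at most $n_i^2/n_{i-1}\le N^{-2}$. In that case discard the picks of that layer.

Next, delete the picked edges of layer $i-1$ that meet picked edges of layer $i$. There are at most $n_i$ of them, with total weight at most $(N+\omega(0))\,n_i/n_{i-1}$. What remains is a matching, and the total expected loss is $o(1)$. ∎

### 5.2 A Potential Function

The product $A(s)T(s)$ decreases from $1$ to $0$. Let $\sigma:[0,1]\to[0,\infty]$ be its inverse. For a free fraction $a\in[0,1]$ and a remaining time $\tau\in[0,1]$, define
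$$J(a,\tau)=a\,H(a\tau),\qquad\text{where}\quad H(y)=\int_0^y\frac{dx}{A(\sigma(x))^2}.$$

**Lemma 5.3.** *Write $s=\sigma(a\tau)$. Then:*

1. *$\partial_aJ=\omega(s)$ and $\partial_\tau J=a^2/A(s)^2$.*
2. *$J(1,1)=\Gamma P$.*
3. *For each $\tau>0$, the function $f_\tau(a)=a/A(s)^2$ is nondecreasing in $a$.*

*Proof.* Since $\omega'=2T'/A$, we have
$$\Big(\omega-\frac TA\Big)'=\frac{T'}A+\frac{TA'}{A^2}=\frac{(AT)'}{A^2}.$$
Both $\omega-T/A$ and $H(AT)$ vanish at $s=\infty$, so they are equal. This gives
$$\partial_aJ=H(a\tau)+\frac{a\tau}{A(s)^2}=\omega(s).$$
The formula for $\partial_\tau J$ is immediate.

For the second claim, $J(1,1)=\omega(0)-1$. By (7),
$$(A\omega-T)'=-\Gamma e^{-s}\Big(s\omega+\frac1{A^2}\Big)=-\Gamma e^{-s}\Big(1+\int_0^s\omega\Big).$$
Integrating over $[0,\infty)$ gives $\omega(0)-1=\Gamma P$.

For the third claim, $f_\tau(a)=T(s)/(\tau A(s))$, and $s$ decreases as $a$ grows. So we need $(T/A)'\le0$, which is equivalent to $sA(s)T(s)\le1$. We check this on two ranges.

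- Let $s\le2$. Then $T(s)\le1-\Gamma(1-e^{-s})\le0.4+0.6e^{-s}$. The function $s(0.4+0.6e^{-s})$ is increasing, and it is below $0.97$ at $s=2$.
- Let $s\ge2$. Then $T(s)\le\Gamma e^{-s}/(1-\Gamma)^2\le4.3e^{-s}$, so $sT(s)\le8.6e^{-2}<1.17$. Also $A(s)\le A(2)<0.65$. ∎

### 5.3 Proof of Theorem 5.1

Fix an online algorithm, which may observe the arrival times, and fix a small $\kappa>0$. Let $a_i(t)$ be the fraction of $U_i$ that is free at time $t$. Write $\tau=1-t$ and $s_i=\sigma(a_i\tau)$. Consider
$$\Phi(t)=(\text{weight accepted by time }t)+\sum_{i=1}^KJ(a_i(t),\tau).$$
By Lemma 5.3, $\Phi(0)=K\Gamma P$. We bound the drift of $\Phi$ on $[0,1-\kappa]$.

*Effect of one arrival.* The derivative $\partial_aJ=\omega(\sigma(a\tau))$ is nonnegative and nondecreasing in $a$. So accepting an edge of layer $i$ lowers the sum in $\Phi$ by at least $\omega(s_i')/n_i$, where $s_i'=\sigma((a_i-1/n_i)\tau)$.

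Now suppose an edge of layer $i$ arrives with both endpoints free. Its rank is independent of the past. Whatever the algorithm decides, (7) bounds the expected increase of $\Phi$ by
$$\frac1{n_in_{i-1}}\int_0^\infty\big(\omega(x)+N\,\mathbf 1[x\le1/N]-\omega(s_i')\big)^+dx\le\frac{A(s_i')^{-2}}{n_in_{i-1}}=\frac{A(s_i)^{-2}+o(1)}{n_in_{i-1}}.$$
The last step uses the uniform continuity of $A\circ\sigma$ on $[0,1]$.

*Rate of arrivals.* Each edge that has not yet arrived does so at rate $1/\tau$. At a fixed time $t$, these edges form a random subgraph of density $\tau$. Apply Hoeffding's inequality and a union bound over all $2^{n_i+n_{i-1}}$ pairs of subsets of $U_i$ and $U_{i-1}$. The number of such edges between the free parts of the two layers is then at most
$$(\tau a_ia_{i-1}+Z_i(t))\,n_in_{i-1},$$
where $Z_i(t)\ge0$ and $\mathbf E[Z_i(t)]=O(n_i^{-1/2})$. This holds however the algorithm chose the free sets.

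*Total drift.* Between arrivals, $\Phi$ decreases at rate $\sum_ia_i^2/A(s_i)^2$. So up to an error of expectation $o(1)$, its drift is at most
$$\sum_{i=1}^K\frac{a_ia_{i-1}-a_i^2}{A(s_i)^2}=\sum_{i=1}^K(a_{i-1}-a_i)\,f_\tau(a_i)\le\sum_{i=1}^K\int_{a_i}^{a_{i-1}}f_\tau\le\int_0^1f_\tau\le7 .$$
The first inequality holds because $f_\tau$ is nondecreasing, whichever of $a_i$ and $a_{i-1}$ is larger. The bound $7$ does not depend on $K$.

Since $J\ge0$, the expected weight accepted by time $1-\kappa$ is at most $K\Gamma P+7+o(1)$. By (7) with $s=\infty$, the edges of each layer have expected total weight at most $7$. So the edges that arrive after time $1-\kappa$ contribute at most $7K\kappa$.

By Lemma 5.2 and $P\ge1$, the competitive ratio is at most
$$\Gamma+7\kappa+\frac7K+o(1).$$
Choose $\kappa$ small, then $K$ large, and then $N$ large. ∎

## 6 Discussion

In large markets, random-order matching with edge arrival has an exact answer, given by a second member of Kertz's family of equations. In both arrival models, comparing directly with the prophet gives substantially more than contention resolution can. Several questions remain.

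1. Is $\Gamma$ achievable on every instance? Edges of large probability create correlations that Lemma 2.2 does not control. For a single item, large probabilities make the random-order problem strictly harder [10, 14].
2. What is the optimal ratio for vertex arrival in large markets? Does $1-1/e$ hold without the large-market assumption?
3. For hypergraphs of rank $q$, the natural analogue of (1) has exponent $q$. Is it tight? Our upper bound uses part 3 of Lemma 5.3, which we proved only for graphs.

## Appendix A. Bounds on $\Gamma$

As a function of the unknown $c$, the left side of (1) equals
$$F(c)=\sum_{k\ge0}(k+1)\,c^{k+1}m_k,\qquad m_k=\int_0^1I^k.$$
It is increasing in $c$. The substitution $\theta=e^{-s}$ gives
$$\int_0^1(1-I)^j=\sum_{l=0}^j\frac{j!}{(j-l)!\,(j+1)^{l+1}}.$$
From this, to five decimal places,
$$m_0,\dots,m_6=1,\ \ 0.25,\ \ 0.12963,\ \ 0.08420,\ \ 0.06111,\ \ 0.04737,\ \ 0.03837 .$$
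The terms with $k\le6$ give $F(0.62)>1.008$. Using $m_k\le m_6$ for $k\ge7$ gives $F(0.61)<0.998$. Hence $0.61<\Gamma<0.62$.

## Appendix B. Proof of Lemma 4.2

The function $m$ is convex and nonincreasing. With $y=2B/c$, it equals
$$m(B)=\begin{cases}c-2B\,\dfrac{\ln(1/0.41)}{0.59}, & y\le0.41,\\[2mm] \dfrac{c\,I(y)}{0.59}, & 0.41\le y\le1,\\[2mm] 0,& y\ge1.\end{cases}$$
In particular $|m'|\le3.03$.

Let $a$ be the piecewise linear function with the values in the table below. The column $B(t)$ is exact, and the last column is rounded down.

| $t$ | $a(t)$ | $B(t)$ | $t-m(B(t))$ |
|---|---|---|---|
| 0 | 0 | 0.31810 | 0 |
| 0.1 | 0.099 | 0.31315 | 0.0999 |
| 0.2 | 0.198 | 0.29830 | 0.1981 |
| 0.3 | 0.289 | 0.27395 | 0.2898 |
| 0.4 | 0.366 | 0.24120 | 0.3668 |
| 0.5 | 0.419 | 0.20195 | 0.4192 |
| 0.6 | 0.436 | 0.15920 | 0.4376 |
| 0.7 | 0.418 | 0.11650 | 0.4191 |
| 0.8 | 0.395 | 0.07585 | 0.3962 |
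| 0.9 | 0.378 | 0.03720 | 0.3794 |
| 1 | 0.366 | 0 | 0.3670 |

*Property 1.* We have $2B(0)=0.6362>c$. The time $t_0$ solves $0.99\,t_0^2=0.0032$, so $a(t_0)>0.056$. The function $a$ is at least $a(t_0)$ on $[t_0,1]$.

*Property 2.* We must show that $\int_t^1a(a-0.41)\le0$. The integrand is nonpositive on $[0.8,1]$, which settles $t\ge0.8$. Its positive part has integral at most $0.436\cdot0.004<0.0018$. Its integral over $[0.8,1]$ is at most $-0.366\cdot0.00615<-0.0022$. This settles $t<0.8$.

*Property 3.* Let $G(t)=t-m(B(t))-a(t)$. The table shows that $G\ge0$ at all grid points, and that $G\ge0.001$ at the grid points with $t\ge0.6$.

On each grid interval in $[0,0.6]$, $a$ is increasing and linear, so $B$ is concave. Then $m\circ B$ is convex and $G$ is concave. Hence $G\ge0$ on that interval.

On each grid interval in $[0.6,1]$, we have $0\le B''\le0.23$. So $B$ lies below its chord by at most $0.23\cdot0.1^2/8$. Replacing $B$ by its chord makes $G$ concave, and hence at least $0.001$. The replacement changes $G$ by at most $3.03\cdot0.23\cdot0.1^2/8<0.0009$. Hence $G\ge0$ there as well. ∎
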